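# Convergence and non-convergence of projection pursuit density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projection pursuit density approximation builds an approximation of a density $f$ by repeatedly correcting its worst one-dimensional marginal. Huber proved in 1985 that the iterates converge weakly, and left open whether their relative entropy tends to zero. We show that in general it does not. In every dimension $d\geq2$ there are positive densities $f$ and $g_0$, with bounded log-ratio, such that every run started from $g_0$ stays at relative entropy at least $1/60$. We also show that the defect can be removed by transforming the gradient, as in the $(\alpha,\Gamma)$-descent. If the correcting factors are capped, at a level that may grow polynomially, the relative entropy tends to zero whenever it is initially finite. For log-ratios with a summable ridge expansion we obtain a dimension-free rate.

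## 1 Introduction

Multivariate densities are hard to estimate, whereas their one-dimensional marginals are not. Friedman, Stuetzle and Schroeder [7] therefore proposed to approximate a density $f$ on $\mathbb R^d$ by products
$$g_N(x)=g_0(x)\prod_{n<N}r_n(a_n\cdot x).$$
At each step, $a_n$ is the direction in which the marginals of $f$ and $g_n$ differ most in relative entropy, and $r_n$ is the ratio of these marginals. Huber [9] analysed the population version, called projection pursuit density approximation (PPDA). He showed that $KL(f\|g_n)$ decreases and that $g_n\to f$ weakly. To our knowledge, it has not been decided whether $KL(f\|g_n)\to0$.

Related work falls into three groups. (i) For projection pursuit *regression*, Jones [10] answered Huber's companion question by proving strong convergence without regularity assumptions, and DeVore and Temlyakov [4] obtained rates. (ii) For a fixed finite set of marginals, the update is iterative proportional fitting, studied among others in [2, 12, 5, 11, 8]. These results do not cover an ever-changing set of directions. (iii) Variants of PPDA appear in [14], and related boosting algorithms have been analysed under vanishing step sizes [15] or weak learning assumptions [1].

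Our starting point is the $(\alpha,\Gamma)$-descent of Daudel, Douc and Portier [3]. They multiply a measure by a transform $\Gamma$ of a gradient and renormalise. They then show that the progress of a step dominates the variance of the gradient, so that second-order terms are paid for by a telescoping sum rather than by smoothness. PPDA is an update of this form with $\Gamma(v)=e^{-v}$. We shall see that the variance bound extends to it, except for large upward corrections, and that this exception decides the question.

We proceed as follows.

- Section 2 fixes the notation and states the problem.
- Section 3 introduces the $\Gamma$-pursuit, of which PPDA is the uncapped case. Theorem 1 proves convergence under a growth condition on the factors, which is automatic for polynomial caps. Theorem 2 gives an $O(N^{-1/9})$ rate.
- Section 4 contains the main result, Theorem 3: PPDA need not converge in relative entropy. The density analogue of Jones's theorem is thus false. The densities in the counterexample are irregular, and the special case of a Gaussian $g_0$ is not decided by it.

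## 2 Formulation of the optimisation problem

### 2.1 Relative entropy and Hellinger distance

For probability densities $f,g$, we write $KL(f\|g)=\int f\log(f/g)$ and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. We set
$$\psi(u)=e^{-u}-1+u\geq0,$$
so that $KL(f\|g)=\int\psi(\log(f/g))f$ when $f$ and $g$ are positive.

**Lemma 1.**

(i) For all real $u$, $\min(u^2,|u|)\leq3\psi(u)$, and hence $|u|\leq1+3\psi(u)$. For $u\leq1$, $u^2\leq3\psi(u)$.

(ii) If $L\geq0$, $t\leq L$ and $\int t^2f<\infty$, then
$$\int t\,(g-f)\leq2\Big(\int t^2f\Big)^{1/2}H(f,g)+LH^2(f,g).$$
Moreover $\int_Bg\leq2\int_Bf+2H^2(f,g)$ for every Borel set $B$.

*Proof.* We have $\psi(u)\geq u^2/2$ for $u\leq0$ and $\psi(u)\geq u^2/2-u^3/6$ on $[0,1]$. By convexity, $\psi(u)\geq u/e$ for $u\geq1$. This gives (i). For (ii), use
$$g-f=2\sqrt f(\sqrt g-\sqrt f)+(\sqrt g-\sqrt f)^2$$
with the Cauchy–Schwarz inequality, and $g\leq2f+2(\sqrt g-\sqrt f)^2$. ∎

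### 2.2 Projection pursuit density approximation

For a unit vector $a$ and an integrable function $g$, let $R_ag$ be the density of the image of $g(x)\,dx$ under $x\mapsto a\cdot x$. Fix a target density $f$ and put $\Psi(g)=KL(f\|g)$. A *run of PPDA* is any sequence satisfying
$$a_n\in\operatorname*{argmax}_aKL(R_af\|R_ag_n),\qquad g_{n+1}(x)=g_n(x)\,\frac{R_{a_n}f}{R_{a_n}g_n}(a_n\cdot x).\tag{1}$$
Our standing assumption is the following.

**(A1)** $\Psi(g_0)<\infty$.

The problem is to decide whether (A1) and (1) imply $\Psi(g_n)\to0$.

## 3 The $\Gamma$-pursuit

### 3.1 A greedy algorithm for optimising $\Psi$

Let $\Psi(g)<\infty$ and set $b_{g,a}=\log(R_ag/R_af)$, with the value $+\infty$ where $R_af=0$. Formally, this is the gradient of [3] for $\alpha=1$ and the kernel $x\mapsto\delta_{a\cdot x}$. That kernel is outside the assumptions of [3], so we prove what we need directly.

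For a cap $M\in[e,\infty]$, define $\Gamma_M(v)=\min(e^{-v},M)$ and
$$Z_M(g,a)=\int\Gamma_M(b_{g,a})\,R_ag,\qquad D_M(g,a)=\int\log\Gamma_M(b_{g,a})\,R_af-\log Z_M(g,a).$$
We have $Z_M\in(0,1]$. The last integral converges absolutely because $KL(R_af\|R_ag)\leq\Psi(g)$. Fix $\tau\in(0,1]$ and caps $(M_n)$.

> **Algorithm 1.** *One transition of the $\Gamma$-pursuit*
>
> 1. Selection step: choose $a_n$ such that $\gamma_n:=D_{M_n}(g_n,a_n)\geq\tau\sup_aD_{M_n}(g_n,a)$.
> 2. Expectation step: set $u_n=\log\Gamma_{M_n}(b_{g_n,a_n})$ and $Z_n=Z_{M_n}(g_n,a_n)$.
> 3. Iteration step: set $g_{n+1}(x)=g_n(x)\,e^{u_n(a_n\cdot x)}/Z_n$.

The choice $M_n=\infty$, $\tau=1$ is exactly (1).

**Remark 2.** If $\log(f/g_0)$ is bounded, then so is each $\log(f/g_n)$. Since $a\mapsto(R_af,R_ag_n)$ is continuous in $L^1$, the map $a\mapsto D_{M_n}(g_n,a)$ is then continuous, and its maximum is attained.

### 3.2 Monotonicity

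The next lemma is our counterpart of the variance bound in [3].

**Lemma 3.** Let $\Psi(g)<\infty$, $M\in[e,\infty]$ and $u=\log\Gamma_M(b_{g,a})$. Then
$$D_M(g,a)\geq\max\Big\{\int\psi(u)\,R_af,\ H^2(R_af,R_ag)\Big\}.$$
Consequently, under (A1), Algorithm 1 satisfies
$$\Psi(g_n)-\Psi(g_{n+1})=\gamma_n,\qquad\int\psi(u_n)\,R_{a_n}f\leq\gamma_n,\qquad\sup_aH^2(R_af,R_ag_n)\leq\gamma_n/\tau.\tag{2}$$

*Proof.* Put $r=R_af/R_ag$ and $\rho=\min(r,M)$. From $-\log Z\geq1-Z$ we get
$$D_M(g,a)\geq\int J(r)\,R_ag,\qquad J(r)=r\log\rho-\rho+1,\quad J(0)=1.$$
For $0<r\leq M$ we have $J(r)=r\psi(\log r)$. Also $J(r)\geq(\sqrt r-1)^2$, because $\log\sqrt r\geq1-1/\sqrt r$.

For $r\geq M$, the slope of $J$ is $\log M\geq1$. This exceeds the slopes of both $r\psi(\log M)$ and $(\sqrt r-1)^2$, so both lower bounds persist.

The identity in (2) follows by integrating $\log(g_{n+1}/g_n)$ against $f$. ∎

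### 3.3 Convergence

Since $\psi$ grows only linearly at $+\infty$, (2) controls the second moment of $u_n$ only when large upward corrections are excluded. This motivates the next assumption.

**(A2)** There are $C,\varepsilon>0$ and $q\geq0$ such that $\int e^{\varepsilon|x|^q}f<\infty$ and $u_n(s)\leq C(\log(n+2)+|s|^q)$ for all $n$ and almost all $s$.

For $q=0$ the moment condition is void.

**Theorem 1.** Assume (A1) and consider any run of Algorithm 1.

(i) If (A2) holds, then $\Psi(g_n)\to0$.

(ii) In particular, if $e\leq M_n\leq(n+3)^C$ for some $C$, then $\Psi(g_n)\to0$ with no further assumption on $f$ or $g_0$.

Assertion (i) applies to PPDA itself. The proof, given in Appendix A.1, combines (2) with Jones's idea [10] of examining the times at which the gain is unusually small. The same inequalities yield a rate in the manner of [4].

**Theorem 2.** Suppose that $f(x)=g_0(x)\exp\big(\sum_i\phi_i(\beta_i\cdot x)\big)$, where the $\beta_i$ are unit vectors and $\sum_i\|\phi_i\|_\infty\leq V$. Take $M_n=e$ and $\tau=1$. Then, for an absolute constant $C$ and all $N\geq1$,
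$$\Psi(g_N)\leq C(V+V^2)\,N^{-1/9}.$$

The proof is in Appendix A.2. We now show that (A2) cannot be dropped from Theorem 1(i).

## 4 Failure of the uncapped pursuit

**Theorem 3.** For every $d\geq2$ there are positive probability densities $f,g_0$ on $\mathbb R^d$, with a finite exponential moment and with $\log(f/g_0)$ bounded, such that every run of PPDA satisfies
$$KL(f\|g_n)\geq\tfrac1{60}\qquad\text{for all }n.$$

Here is an informal guide. The target is a countable mixture whose components are distinguished only by certain designed directions. The algorithm moves the error from components of mass about $2^{-k}$ to components half as heavy, where the logarithmic error is twice as large. It could profitably undo this move. By then, however, it has lifted many light components, and these would have to be lowered again one direction at a time. They act as a ratchet, which holds until the error has moved on.

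We work in $\mathbb R^2$ until the last step of the proof.

### 4.1 Labels and blocks

Let $k_0$ be a large integer, to be fixed in Section 4.3. For $k\geq k_0$, *level $k$* consists of three labels $v_k,v'_k,c_k$ and a set $A_k$ of $9^k$ further labels. Let $C_k$ be the set of labels of level at least $k$, and let $\Theta=\{o\}\cup C_{k_0}$. Put
$$w_k=\frac{2^{-k}+4\cdot3^{-k}}{20},\qquad m_k=\frac{3^{-k}}{20},\qquad\text{so that}\quad w_k=2w_{k+1}+m_{k+1}+m_k.\tag{3}$$
Define a probability $\lambda$ on $\Theta$ by giving mass $w_k$ to each of $v_k,v'_k,c_k$, mass $9^{-k}m_k$ to each label of $A_k$, and the remaining mass $\lambda_o\geq1/2$ to $o$.

The *blocks of level $k$* are the singletons of $A_k$ and the three sets
$$S_k^1=\{c_k,v_k\},\qquad S_k^2=\{c_k,v'_k\},\qquad S_k^3=\{c_k\}\cup C_{k+1}.$$
For a bounded function $y$ on $C_k$, let $\langle y\rangle_k$ be its mean over $A_k$, and set
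$$\ell_k(y)=\langle y\rangle_k-\sum_{l\geq k}2^{k-l-1}\big[y(v_l)+y(v'_l)-y(c_l)\big].$$

**Lemma 4.**

(i) We have $\ell_k(1)=0$. If $S$ is a block of level at least $k$, then $\ell_k(\mathbf 1_S)=9^{-k}$ when $S\subset A_k$, and $\ell_k(\mathbf 1_S)=0$ otherwise.

(ii) We have $\ell_{k+1}(y)=2\ell_k(y)+\langle y\rangle_{k+1}-2\langle y\rangle_k+y(v_k)+y(v'_k)-y(c_k)$.

(iii) Let $\nu$ be a finite non-negative measure on $C_k$ with $|\nu(S)-\lambda(S)|\leq m_k/12$ for the six blocks $S_k^i,S_{k+1}^i$. Then $\nu(v_k)\geq m_k/2$ and $\nu(v'_k)\geq m_k/2$.

*Proof.* Assertions (i) and (ii) follow from the definition and from $\sum_{j>l}2^{k-j-1}=2^{k-l-1}$. For (iii), note that
$$\mathbf 1_{v_k}=\mathbf 1_{C_{k+1}}+\mathbf 1_{S_k^1}-\mathbf 1_{S_k^3},\qquad\mathbf 1_{C_{k+1}}=\mathbf 1_{A_{k+1}}+2\cdot\mathbf 1_{v_{k+1}}-\mathbf 1_{S^1_{k+1}}+\mathbf 1_{S^2_{k+1}}+\mathbf 1_{S^3_{k+1}}.$$
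Integrating against $\lambda-\nu\leq\lambda$ gives $w_k-\nu(v_k)\leq m_{k+1}+2w_{k+1}+5m_k/12$, and we conclude by (3). For $v'_k$, replace $S_k^1$ by $S_k^2$. ∎

### 4.2 From labels to the plane

As $a$ and $-a$ give the same step, we identify directions with angles in $[-\pi/2,\pi/2)$. Enumerate all blocks, and give the $i$-th block $S$ the direction $a_S$ of angle $1/i$. Each $a_S$ will be the centre of a non-degenerate arc $U_S$. The arcs are taken inside fixed, pairwise disjoint neighbourhoods of the $a_S$ in $(0,\pi/2)$.

For functions on $\mathbb R^2$, write
$$\|F\|=\sup|F|+\operatorname{Lip}(F),\qquad[g]_a=\sup_{\|F\|\leq1}\|R_a(Fg)\|_{L^1(\mathbb R)}.$$
Let $J_k=A_k\cup\{v_k,v'_k,c_k,*\}$, where $*$ stands for $C_{k+1}$. We regard the blocks of level $k$ as subsets of $J_k$.

**Lemma 5.** Fix $k$, $\delta>0$ and the arcs of level $k$. Let $\bar f$ be a probability density, and let $\varphi$ be a smooth probability density supported in the unit disc. There are smooth probability densities $(\varphi^j)_{j\in J_k}$, vanishing wherever $\varphi$ does, and, for each block $S$ of level $k$, a Borel set $B_S\subset\mathbb R$ and a Borel map $z_S:\mathbb R\to\mathbb R^2$, such that:

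(i) $[\varphi^j-\varphi]_a\leq\delta$ if $a\notin U_S$ for all $S\ni j$;

(ii) $[\varphi^j-\varphi^{j'}]_a\leq\delta$ if $j,j'\in S$ and $a\in U_S$;

(iii) if $j\in S$ and $\varphi^j(x)>0$, then $a_S\cdot x\in B_S$ and $|x-z_S(a_S\cdot x)|\leq\delta$;

(iv) $\int_{B_S}R_{a_S}\bar f\leq\delta$.

The proof is in Appendix B.1. The use of fine stripes to control projections direction by direction is in the spirit of Falconer's sets with prescribed projections [6].

**The target.** Let $f_o\propto\exp(-\sqrt{1+|x|^2})$, and let $\varphi_{k_0}$ be a smooth probability density supported in the unit disc. Suppose that $\varphi_k$ and $(f_\theta)_{\theta\notin C_k}$ have been defined. Put
$$f_\theta^k=f_\theta\quad(\theta\notin C_k),\qquad f_\theta^k=\varphi_k\quad(\theta\in C_k).$$
Choose $\delta_k\in(0,1]$, with $\delta_k\leq\delta_{k-1}/2$ if $k>k_0$, and choose arcs of level $k$ of length at most $\delta_k$. Apply Lemma 5 with $\delta=\delta_k$, $\varphi=\varphi_k$ and $\bar f=\sum_\theta\lambda_\theta f_\theta^k$. Set $f_\theta=\varphi^\theta$ for the labels of level $k$, and $\varphi_{k+1}=\varphi^*$. Finally, let $f=\sum_\theta\lambda_\theta f_\theta$.

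**The starting density.** Let $p_0(v_{k_0})=\exp(-2^{k_0+2})$, let $p_0=1$ on the rest of $C_{k_0}$, and choose $p_0(o)\geq1$ so that $\sum_\theta\lambda_\theta p_0(\theta)=1$. Set $g_0=\sum_\theta\lambda_\theta p_0(\theta)f_\theta$. Both $f$ and $g_0$ are positive and have exponential tails, and $\log(f/g_0)$ is bounded. By the log-sum inequality,
$$\Psi(g_0)\leq2^{k_0+2}w_{k_0}\leq1.\tag{4}$$

**The lifted run.** Let $\mu(dx,\theta)=\lambda_\theta f_\theta(x)\,dx$ on $\mathbb R^2\times\Theta$, and let $E_a$ be conditional expectation given $a\cdot x$ under $\mu$. Given a run of PPDA, define $p_{n+1}=p_n/E_{a_n}p_n$. By induction,
$$p_n(x,\theta)=p_0(\theta)\frac{g_n(x)}{g_0(x)},\qquad E_ap_n=\frac{R_ag_n}{R_af}(a\cdot x).\tag{5}$$
In particular $\mu(p_n)=1$. For every $a$,
$$\mu(-\log E_ap_n)=\mu\big(\psi(-\log E_ap_n)\big)=KL(R_af\|R_ag_n)\leq\gamma_n,\tag{6}$$
with equality at $a=a_n$.

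The next proposition says that, for $16^k$ steps, the run sees $C_k$ only through its blocks.

**Proposition 6.** The $\delta_k$ can be chosen so that the following holds. There are random points $x_\theta$ with densities $f_\theta$, defined on one probability space. For any run of PPDA, put $Y_n(\theta)=\log p_n(x_\theta,\theta)$. Then for every $k\geq k_0$ there are bounded random functions $\bar Y_n$ on $C_k$, for $0\leq n\leq16^k$, such that:

(a) $\sum_{\theta\in C_k}\lambda_\theta\,\mathbb E|Y_n(\theta)-\bar Y_n(\theta)|\leq27^{-k}$;

(b) for $n<16^k$, $\bar Y_{n+1}-\bar Y_n$ is a linear combination of $1$ and $\mathbf 1_{S_n}$, where the deterministic set $S_n$ is empty or is a block of level at least $k$;

(c) for every block $S$ of level at least $k$, the average $Q_n(S)=\lambda(S)^{-1}\sum_{\theta\in S}\lambda_\theta e^{\bar Y_n(\theta)}$ satisfies
$$\lambda(S)\,\mathbb E\,\psi(-\log Q_n(S))\leq\gamma_n+27^{-k}.$$

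The proof occupies Appendices B.2 and B.3.

### 4.3 Proof of Theorem 3

Fix a run. All constants implicit in $O(\cdot)$ are absolute; in particular they do not depend on $k_0$.

For $k\geq k_0$, let $T_k$ be the first $n$ with $\gamma_n\leq16^{-k}$, and set $T_{k_0-1}=0$. By (2) and (4), $\sum_n\gamma_n\leq1$. Hence $T_{k-1}\leq T_k\leq16^k$. We shall follow the random variables
$$X_k=2^{-k}\ell_k(Y_{T_{k-1}}),\qquad X_{k_0}=2.$$

**Step 1: preliminary bounds.** Put $W_n=Y_{n+1}-Y_n$. We have
$$\sum_\theta\lambda_\theta\mathbb Ee^{Y_n(\theta)}=\sum_\theta\lambda_\theta\mathbb Ee^{-W_n(\theta)}=1,\qquad\sum_\theta\lambda_\theta\mathbb E\psi(W_n(\theta))=\gamma_n.$$
By $y_+\leq\log(1+e^y)$ and Jensen's inequality, $\mathbb EY_n(\theta)_+$ and $\mathbb EW_n(\theta)_-$ are at most $\log(1+1/\lambda_\theta)$. By Lemma 1(i), $\mathbb EW_n(\theta)_+\leq1+3\gamma_n/\lambda_\theta$.

Now fix $k$, take $\bar Y_n$ from Proposition 6, and put $\bar W_n=\bar Y_{n+1}-\bar Y_n$. A label $\theta$ of level $k$ has $\lambda_\theta\geq27^{-k}/20$, so (a) gives
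$$\mathbb E\bar Y_n(\theta)_+=O(k),\qquad\mathbb E\bar W_n(\theta)_-=O(k),\qquad\mathbb E\bar W_n(\theta)_+\leq O(1)+3\gamma_n/\lambda_\theta.\tag{7}$$
The coefficients of $y(\theta)$ in $\ell_k$ and $\ell_{k+1}$ are $O(3^k\lambda_\theta)$. Hence (a) also gives
$$\mathbb E|\ell_k(Y_n-\bar Y_n)|+\mathbb E|\ell_{k+1}(Y_n-\bar Y_n)|=O(1).\tag{8}$$

**Step 2: the ratchet $A_k$ holds until time $T_k$.** By (b) and Lemma 4(i), $\ell_k(\bar W_n)=0$ unless $S_n=\{\theta\}\subset A_k$. In that case
$$\ell_k(\bar W_n)=9^{-k}\big(\bar W_n(\theta)-\bar W_n(v_k)\big).$$
Summing over at most $16^k$ steps and using (7), we obtain
$$\mathbb E\big[\ell_k(\bar Y_{T_k})-\ell_k(\bar Y_{T_{k-1}})\big]_-\leq9^{-k}\big(16^kO(k)+3/w_k\big)=O\big(k(16/9)^k\big).\tag{9}$$

**Step 3: the next ratchet is set at time $T_k$.** At $n=T_k$, the right-hand side of (c) is at most $2\cdot16^{-k}$. Applying (c) to the singletons of $A_{k+1}$, and then Lemma 1(i), gives
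$$\mathbb E\big|\langle\bar Y_{T_k}\rangle_{k+1}\big|=O\big((27/16)^k\big).\tag{10}$$

**Step 4: the error has left $v_k$ and $v'_k$ at time $T_k$.** If $0<t\leq1$ and $|Q-1|\geq t$, then $\psi(-\log Q)=Q-1-\log Q\geq t^2/6$. For each of the six blocks in Lemma 4(iii), take $t=m_k/(12\lambda(S))\leq1$. Then (c) and Markov's inequality give
$$\mathbb P\big(\lambda(S)\,|Q_{T_k}(S)-1|>m_k/12\big)=O\big(16^{-k}/m_k^2\big)=O\big((9/16)^k\big).$$
Apply Lemma 4(iii) to $\nu(\theta)=\lambda_\theta\exp\bar Y_{T_k}(\theta)$. On an event $\Omega_k$ of probability $1-O((9/16)^k)$, we get
$$\min\{\bar Y_{T_k}(v_k),\bar Y_{T_k}(v'_k)\}\geq\log\frac{m_k}{2w_k}\geq-O(k).\tag{11}$$

**Step 5: the error survives.** Apply Lemma 4(ii) to $\bar Y_{T_k}$. Bound its terms by (7), (9), (10) and (11), and return to $Y$ by (8). This yields random variables $\rho_k\geq0$ with
$$X_{k+1}\geq X_k-\rho_k\ \text{ on }\Omega_k,\qquad\mathbb E\rho_k=O\big(k(8/9)^k\big).$$
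Fix $k_0$ so large that these bounds give $\sum_{k\geq k_0}(\mathbb P(\Omega_k^c)+\mathbb E\rho_k)\leq1/2$. By Markov's inequality, with probability at least $1/2$ we have $X_k\geq1$ for all $k$.

For $\theta\in\{v_l,v'_l,c_l\}$ we have $2^{-l-1}\leq10\lambda_\theta$. Therefore, with $n=T_{k-1}$,
$$\tfrac12\leq\mathbb E(X_k)_+\leq O(k2^{-k})+10\,\mu\big(|\log p_n|\,\mathbf 1_{C_k}\big).\tag{12}$$
Each $\log p_n$ is bounded and $\lambda(C_k)\to0$, so (12) forces $T_k\to\infty$.

By (5) and Lemma 1(i),
$$|\log p_n|\leq2\|\log p_0\|_\infty+1+3\psi\big(\log(f/g_n)\big).$$
Inserting this in (12) gives $\tfrac12\leq o(1)+30\,\Psi(g_{T_{k-1}})$ as $k\to\infty$. Since $\Psi(g_n)$ is non-increasing, the theorem follows for $d=2$.

**Step 6: higher dimensions.** Multiply $f$ and $g_0$ by the standard Gaussian density in the remaining coordinates $x''$. Suppose that the run has so far used only planar directions, so that $g_n$ has the same product form. By the planar case $g_n\neq f$, so the maximal gain is positive by the Cramér–Wold theorem.

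Let $a=(a',a'')$ with $a''\neq0$. If $a'=0$, its gain is zero. Otherwise, by the conditional Jensen inequality, its gain is at most that of $(a'/|a'|,0)$. Equality requires the likelihood ratio of $a'\cdot x'$ to be a function of $a\cdot x$. As the pair $(a'\cdot x',a\cdot x)$ has a positive density, that ratio is then constant, and the gain is zero. Hence every maximiser is planar, and by induction every run is a planar run. ∎

Table 1 collects our results.

**Table 1.** Behaviour of Algorithm 1 according to the caps.

| Caps | Assumptions | Behaviour of $\Psi(g_n)$ |
|---|---|---|
| None (PPDA) | $\log(f/g_0)$ bounded | may stay above $1/60$ |
| Arbitrary, including PPDA | (A1), (A2) | tends to $0$ |
| Polynomial | (A1) | tends to $0$ |
| $M_n=e$, with $\tau=1$ | summable ridge expansion | $O(n^{-1/9})$ |

## 5 Conclusion and perspectives

Unlike projection pursuit regression, PPDA need not drive its own objective to zero. Large upward corrections are the only obstruction, and capping the transform $\Gamma$ removes it for every target. Three questions remain.

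*Gaussian initialisation.* We do not know whether uncapped PPDA always converges from a Gaussian $g_0$, nor which smoothness assumptions on $f$ imply (A2).

*Total variation.* The lower bound in Theorem 3 comes from sets of vanishing mass. It does not decide whether uncapped PPDA converges in total variation.

*Rates.* We have not tried to optimise the exponent $1/9$ or the admissible growth of the caps.

---

## SUPPLEMENTARY MATERIAL

### A.1 Proof of Theorem 1

Assertion (ii) is the case $q=0$ of (i), so we prove (i).

Write $\Delta_n=\Psi(g_n)$, $\Delta_\infty=\lim\Delta_n$ and $h_n=\gamma_n/\tau$. By (2), $\sum h_n<\infty$, and $g_n\to f$ weakly by the Cramér–Wold theorem. Since $\sum1/(N\log N)=\infty$, there is a subsequence along which
$$h_N\,N\log N\to0.\tag{13}$$
All limits below are taken along it.

If $q=0$, let $B_N=\mathbb R^d$. Otherwise let $B_N=[-r_N,r_N]^d$, where $\varepsilon r_N^q=2\log N$. Markov's inequality and Lemma 1(ii), applied to the $d$ coordinate marginals, give
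$$\int_{B_N^c}g_N=O(N^{-2}+h_N)=o\big(1/(N\log N)\big).\tag{14}$$
By (A2), there is $C'$ such that $L=C'\log N\geq1$ bounds $u_n(a_n\cdot x)$ from above for $n<N$ and almost all $x\in B_N$. Let $t_n$ be $u_n$ clipped to $[-L,L]$, and put
$$G_N(x)=\sum_{n<N}\big(t_n(a_n\cdot x)-\log Z_n\big).$$
Then $\log(g_N/g_0)\leq G_N$ on $B_N$. Moreover $0\leq-\log Z_n=\gamma_n-\int u_nR_{a_n}f\leq1+4\gamma_n$, so $\sup|G_N|=O(N\log N)$.

For fixed $n$, $\int|t_n-u_n|\,R_{a_n}f$ tends to $0$ as $N\to\infty$. It is also at most $3\gamma_n$, by Lemma 1(i) and (2). Dominated convergence for series gives
$$\int G_Nf=\int f\log(g_N/g_0)+o(1)=\Delta_0-\Delta_\infty+o(1).$$
Next, $t_n^2\leq3L\psi(u_n)$. Hence Lemma 1(ii), (2) and (13) yield
$$\int G_N(g_N-f)\leq\sum_{n<N}\Big(2\sqrt{3L\gamma_nh_N}+Lh_N\Big)\leq2\sqrt{3\Delta_0NLh_N}+NLh_N=o(1).$$
Together with (14), these bounds give
$$\int_{B_N}g_N\log(g_N/g_0)\leq\Delta_0-\Delta_\infty+o(1).$$

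Let $\tilde g_N$ be $g_N$ conditioned on $B_N$. Then $\tilde g_N\to f$ weakly and $\limsup KL(\tilde g_N\|g_0)\leq\Delta_0-\Delta_\infty$. Relative entropy is lower semicontinuous under weak convergence, so $\Delta_0=KL(f\|g_0)\leq\Delta_0-\Delta_\infty$. Thus $\Delta_\infty=0$. ∎

### A.2 Proof of Theorem 2

We have $\Delta_0\leq V$, and Theorem 1 gives $\Delta_N=\sum_{n\geq N}\gamma_n$. Since $u_n\leq1$, Lemma 1(i) and (2) give $\int u_n^2R_{a_n}f\leq3\gamma_n$.

Start from $\Delta_N\leq\int(g_N-f)\log(g_N/f)$, and expand the logarithm as a constant plus ridge functions. Apply Lemma 1(ii) to the $u_n$, and the bound $\|R_ag_N-R_af\|_1\leq2H(R_af,R_ag_N)\leq2\sqrt{\gamma_N}$ to the $\phi_i$. With $V'=V+\sqrt{3\Delta_0}$, we obtain for $N\geq1$
$$\Delta_N\leq2V'\sqrt{\gamma_N}+2\sqrt3\sum_{1\leq n<N}\sqrt{\gamma_n\gamma_N}+N\gamma_N.\tag{15}$$

Let $\kappa=1/9$, $y_n=n^{\kappa/2}\sqrt{\gamma_n}$ and $I_m=\sum_{n\geq1}\min(n,m)^\kappa\gamma_n<\infty$. Multiply (15) by $N^{\kappa-1}$ and sum over $1\leq N\leq m$.

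The left-hand side is at least $9(I_m-\Delta_0)$. On the right, the first term contributes at most $3V'\sqrt{I_m}$ by Cauchy–Schwarz, and the last at most $I_m$. For the middle term, use $2y_ny_N\leq y_n^2\sqrt{n/N}+y_N^2\sqrt{N/n}$ and compare the resulting sums with integrals:
$$\sum_{1\leq n<N\leq m}N^{\kappa/2-1}n^{-\kappa/2}y_ny_N\leq\frac2{1-\kappa}\sum_{n=1}^my_n^2\leq\frac94I_m.$$
As $1+9\sqrt3/2<8.8$, we get $I_m/5\leq9\Delta_0+3V'\sqrt{I_m}$. Hence $I_m\leq C(V+V^2)$. Finally, $m^\kappa\Delta_m\leq I_m$. ∎

### B.1 Proof of Lemma 5

We first need an estimate on oscillatory integrals.

**Lemma 7.** Let $g$ be smooth, complex-valued and supported in the unit disc. For real symmetric matrices $\Lambda$ and directions $a$, we have $[g(x)e^{2\pi\mathrm i\,x\cdot\Lambda x}]_a\to0$ as $|\Lambda a^\perp|\to\infty$, uniformly in $(\Lambda,a)$.

*Proof.* On the line $x=sa+ta^\perp$, the phase is $\beta st+\sigma t^2$ plus a term free of $t$. Here $\beta=2a\cdot\Lambda a^\perp$ and $\sigma=a^\perp\cdot\Lambda a^\perp$. For $\|F\|\leq1$, the amplitudes $t\mapsto(Fg)(x)$ are uniformly Lipschitz and vanish unless $|s|,|t|\leq1$.

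By passing to subsequences, it suffices to treat two cases.

If $|\sigma|\to\infty$, we use van der Corput's lemma [13, Chapter VIII, §1]: for compactly supported Lipschitz $A$ and all real $b$,
$$\Big|\int A(t)e^{2\pi\mathrm i(bt+\sigma t^2)}dt\Big|\leq C|\sigma|^{-1/2}\int|A'|.$$

If $\sigma$ is bounded and $|\beta|\to\infty$, we absorb $e^{2\pi\mathrm i\sigma t^2}$ into the amplitude and integrate by parts. The line integral is then $O(\min(1,|\beta s|^{-1}))$, whose integral over $|s|\leq1$ tends to $0$. ∎

*Proof of Lemma 5.* Take smooth functions $\chi_1,\dots,\chi_r\geq0$ that sum to $1$ on the unit disc, with $\chi_i$ supported in a ball of centre $y_i$ and radius $\delta$. Take smooth $1$-periodic functions $H_1,\dots,H_r\geq0$ of mean $1$, with disjoint supports contained in $[0,\delta/2]+\mathbb Z$.

For a large parameter $\omega$, let $\omega_S=\omega^i$ if $S=S_k^i$, and $\omega_S=\omega$ if $S$ is a singleton. Define
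$$h_S(x)=\sum_i\chi_i(x)H_i\big(\omega_S(a_S\cdot x)^2\big),\qquad\tilde\varphi^j=\varphi\prod_{S\ni j}h_S,\qquad\varphi^j=\tilde\varphi^j\Big/\int\tilde\varphi^j.$$
Let $B_S=\{s:\omega_Ss^2\in[0,\delta/2]+\mathbb Z\}$. Set $z_S(s)=y_i$ if $H_i(\omega_Ss^2)>0$, and $z_S(s)=0$ if there is no such $i$.

Property (iii) is immediate. Under $\bar f$ the variable $(a_S\cdot x)^2$ has a density. By the Riemann–Lebesgue lemma, $\omega_S(a_S\cdot x)^2$ becomes uniform modulo $1$, which gives (iv) for large $\omega$.

Let $h_{j,a}=h_S$ if $a\in U_S$ for some $S\ni j$, and $h_{j,a}=1$ otherwise. We claim that
$$\sup_a\,[\tilde\varphi^j-\varphi h_{j,a}]_a\to0\qquad(\omega\to\infty).\tag{16}$$
Taking $a$ outside all arcs and $F=1$, (16) gives $\int\tilde\varphi^j\to1$. Properties (i) and (ii) then follow for large $\omega$.

To prove (16), expand the $H_i$ in Fourier series. This writes $\tilde\varphi^j$ as a sum, over integer vectors $\mathbf n=(n_S)_{S\ni j}$, of terms
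$$g_{\mathbf n}(x)e^{2\pi\mathrm i\,x\cdot\Lambda x},\qquad\Lambda=\sum_Sn_S\,\omega_S\,a_Sa_S^{\top}.$$
The $g_{\mathbf n}$ are smooth, supported in the disc and independent of $\omega$, and $\sum_{\mathbf n}\|g_{\mathbf n}\|_1<\infty$.

Subtracting $\varphi h_{j,a}$ leaves exactly the terms in which $n_S\neq0$ for some $S$ with $a\notin U_S$. By dominated convergence and Lemma 7, it suffices to show, for each fixed $\mathbf n$, that $|\Lambda a^\perp|\to\infty$ uniformly over such $a$.

If only one $n_S$ is non-zero, this holds because $|a_S\cdot a^\perp|$ is bounded below outside $U_S$.

Otherwise $j=c_k$. Let $i<i'$ be the two largest indices for which the coefficients of $S_k^i$ and $S_k^{i'}$ are non-zero. Summing over unordered pairs,
$$\det\Lambda=\sum_{\{S,S'\}}n_Sn_{S'}\,\omega_S\omega_{S'}\det(a_S,a_{S'})^2.$$
This has exact order $\omega^{i+i'}$, while the norm of $\Lambda$ is $O(\omega^{i'})$. So the smallest singular value of $\Lambda$ tends to infinity. ∎

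### B.2 Approximating the conditional expectations

Fix $k$. In the rest of the appendix, "block" means a block of level at least $k$. The letter $K$ denotes finite constants that depend only on $k$, $k_0$ and the densities $(f_\theta^k)$. They are therefore known *before* $\delta_k$ is chosen, and they depend neither on $\delta_k,\delta_{k+1},\dots$ nor on the run.

Since $\sum_{l\geq k}\delta_l\leq2\delta_k$, Lemma 5 has the following consequences.

- **(P1)** If $a\notin U_S$ for every block $S\ni\theta$, then $[f_\theta-f_\theta^k]_a\leq2\delta_k$. For $\theta$ of level $l\geq k$, apply (i) along $\varphi_k,\varphi_{k+1},\dots,\varphi_l,f_\theta$. For other $\theta$ the difference is zero.
- **(P2)** If $a\in U_S$ and $\theta,\theta'\in S$, then $[f_\theta-f_{\theta'}]_a\leq3\delta_k$. Use (ii) at the level of $S$ and (i) at the later levels.
- **(P3)** If $\theta\in S$ and $f_\theta(x)>0$, then $a_S\cdot x\in B_S$ and $|x-z_S(a_S\cdot x)|\leq\delta_k$. This is (iii), since the positivity sets are nested.
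- **(P4)** We have $\mu(\theta\notin S,\ a_S\cdot x\in B_S)\leq3\delta_k$. Combine (iv) with (P1), applied at the level of $S$ with $a=a_S$.

For $F$ on $\mathbb R^2\times\Theta$, put $\|F\|=\sup_\theta\|F(\cdot,\theta)\|$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $L^1(\mu)$ and $L^2(\mu)$.

If $a\in U_S$ for a block $S$, set $S(a)=S$ and $\bar a=a_S$. Otherwise set $S(a)=\emptyset$ and $\bar a=a$. With $S=S(a)$, define
$$P_aF(x,\theta)=\begin{cases}\dfrac{\sum_{\theta'\in S}\lambda_{\theta'}F(x,\theta')}{\lambda(S)},&\theta\in S,\\[3mm]\dfrac{\sum_{\theta'\notin S}\lambda_{\theta'}R_{\bar a}\big(F(\cdot,\theta')f^k_{\theta'}\big)}{\sum_{\theta'\notin S}\lambda_{\theta'}R_{\bar a}f^k_{\theta'}}(\bar a\cdot x),&\theta\notin S.\end{cases}$$
Note that $P_{\bar a}=P_a$ and $\inf F\leq P_aF\leq\sup F$.

**Lemma 8.** For every $a$ and every $F$ with $\|F\|<\infty$:

(i) $\|P_aF\|\leq K\|F\|$;

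(ii) $\|E_a(F-P_aF)\|_1\leq K\delta_k\|F\|$;

(iii) $\|E_{\bar a}F-P_aF\|_1\leq K\delta_k\|F\|$.

*Proof.* (i) Only finitely many of the $f_\theta^k$ are distinct, and all but $f_o$ are smooth with compact support. Hence $f_\theta^k+|\nabla f_\theta^k|\leq Kf_o$.

In the second formula for $P_aF$, the denominator is at least $R_{\bar a}f_o/2$. The derivatives of the numerator and the denominator are bounded by $K\|F\|R_{\bar a}f_o$ and $KR_{\bar a}f_o$ respectively. So the quotient is $K\|F\|$-Lipschitz. The first formula is an average and does not increase the norm.

(ii) Put $G=F-P_aF$. Then
$$\|E_aG\|_1=\Big\|\sum_\theta\lambda_\theta R_a\big(G(\cdot,\theta)f_\theta\big)\Big\|_{L^1(\mathbb R)}.$$
For $\theta\in S$, replace every $f_\theta$ by one of them. By (P2) this costs at most $3\delta_k\|G\|$. The sum over $S$ then vanishes, because $\sum_{\theta\in S}\lambda_\theta G(x,\theta)=0$.

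For $\theta\notin S$, replace $f_\theta$ by $f_\theta^k$. By (P1) this costs at most $2\delta_k\|G\|$. We are left with $R_ag$, where $g=\sum_{\theta\notin S}\lambda_\theta G(\cdot,\theta)f_\theta^k$.

By the definition of $P_a$, $R_{\bar a}g=0$. The angle between $a$ and $\bar a$ is at most $\delta_k$, so rotating $g$ gives
$$\|R_ag\|_{L^1(\mathbb R)}\leq\delta_k\int|x|\,|\nabla g|\leq K\delta_k\|F\|.$$

(iii) By (ii) at $\bar a$, it suffices to approximate $P_aF$ within $K\delta_k\|F\|$ in $L^1(\mu)$ by a function of $s=\bar a\cdot x$. If $S=\emptyset$, then $P_aF$ is such a function.

Otherwise, use the first formula for $P_aF$, evaluated at $z_S(s)$, when $s\in B_S$, and the second formula when $s\notin B_S$. The error is controlled by (P3) for $\theta\in S$ and by (P4) for $\theta\notin S$. ∎

### B.3 Proof of Proposition 6

**The coupling.** Apply Lemma 5(i) with $a$ outside all arcs. By Kantorovich–Rubinstein duality on the unit disc, each density produced at step $k$ can be coupled with $\varphi_k$ at mean distance at most $2\delta_k$.

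Gluing these couplings level by level gives points $\xi_k$ with densities $\varphi_k$, and points $x_\theta$ with densities $f_\theta$, such that
$$\mathbb E|x_\theta-\xi_k|\leq4\delta_k\qquad(\theta\in C_k).\tag{17}$$
The point $x_o$ is drawn independently.

**Tracking the run.** Fix $k$ and a run. Define $\bar p_0=p_0$ and $\bar p_{n+1}=\bar p_n/P_{a_n}\bar p_n$. The suprema of $|\log p_n|$ and $|\log\bar p_n|$ at most double at each step. Together with Lemma 8(i), this shows that for $n\leq16^k$,
$$K^{-1}\leq p_n,\bar p_n\leq K,\qquad\|\bar p_n\|\leq K.$$

Let $\epsilon_n=\|p_n-\bar p_n\|_1$, $a=a_n$ and $G=P_a\bar p_n$. Lemma 8(ii) and (iii) give
$$\|E_ap_n-E_aG\|_1+\|E_{\bar a}p_n-G\|_1\leq K(\epsilon_n+\delta_k).\tag{18}$$
Since $a$ maximises the gain, (6) gives $\mu(\log E_ap_n)\leq\mu(\log E_{\bar a}p_n)$. The logarithm is Lipschitz on $[K^{-1},K]$, so (18) implies
$$\mu(\log E_aG)-\mu(\log G)\leq K(\epsilon_n+\delta_k).$$
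On the same interval,
$$\log y\leq\log z+\frac{y-z}z-\frac{(y-z)^2}{2K^2}.$$
Take $y=G$ and $z=E_aG$, and integrate. The linear term vanishes, leaving $\|G-E_aG\|_2^2\leq K(\epsilon_n+\delta_k)$.

With (18), this gives $\|E_ap_n-G\|_1\leq K\sqrt{\epsilon_n+\delta_k}$. Hence
$$\epsilon_0=0,\qquad\epsilon_{n+1}\leq K\sqrt{\epsilon_n+\delta_k}.$$
It follows that $\max_{n\leq16^k}\epsilon_n\to0$ as $\delta_k\to0$, uniformly over all runs and all later choices in the construction.

**Conclusion.** Set $\bar Y_n(\theta)=\log\bar p_n(\xi_k,\theta)$. For each $x$, the function $P_{a_n}\bar p_n(x,\cdot)$ takes one value on $S(a_n)$ and one value off it. This proves (b), with $S_n=S(a_n)$.

By (17), the left-hand side of (a) is at most $K(\epsilon_n+\delta_k)$.

For (c), note that $Q_n(S)=P_{a_S}\bar p_n(\xi_k,\theta)$ for every $\theta\in S$. Lemma 8(iii) gives $\|E_{a_S}p_n-P_{a_S}\bar p_n\|_1\leq\epsilon_n+K\delta_k$. The function $\psi(-\log\cdot)$ is non-negative and Lipschitz on $[K^{-1},K]$. Using (17) and then (6), we obtain
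$$\lambda(S)\,\mathbb E\psi(-\log Q_n(S))\leq\mu\big(\psi(-\log E_{a_S}p_n)\big)+K(\epsilon_n+\delta_k)\leq\gamma_n+K(\epsilon_n+\delta_k).$$

At step $k$ of the construction, we therefore choose $\delta_k$ so small that $K(\epsilon_n+\delta_k)\leq27^{-k}$ for all $n\leq16^k$. This proves (a) and (c). ∎
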